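\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[ruled]{algorithm2e}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Witness Extraction in Rounds: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bj\"orklund, Kaski, and Kowalik showed that a witness of unknown size at most $k$ can be found in a universe of $n$ elements with $O(k\log n)$ calls to a decision oracle, even if the oracle has one-sided error. They also bounded the total time of these calls. We give a shorter proof of their deterministic and randomized theorems, with the same bounds. Both follow from one loop, which in round $i$ tries to delete each residue class modulo $2^i$. Errors need no separate repair stage, and their analysis consists of two linear recurrences for expected values.
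\end{abstract}

\section{Introduction}

Algebraic algorithms for problems such as $k$-path and graph motif report that a solution exists without saying where it is. To obtain the solution, one runs the decision algorithm on smaller and smaller parts of the input. The question is how much these additional runs cost.

Let $U=\{1,\ldots,n\}$, and let $\F$ be an unknown nonempty family of subsets of $U$, called {\em witnesses}. Each witness has at most $k$ elements, where $1\le k\le n$. The decision algorithm is modelled as follows.
\begin{description}
\item[Inclusion oracle]
The call $\textsc{Includes}(Y)$ asks whether the set $Y\subseteq U$ contains a witness. A {\em deterministic} oracle is always right. A {\em randomized} oracle is right whenever it says YES, but when the right answer is YES it may say NO. Such a {\em false negative} has probability at most $\frac14$, whatever the outcomes of the earlier calls.
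\item[Cost of a query]
We write $T(s,k)$ for the time bound of the oracle on sets of at most $s$ elements. It is a constant multiple of $f(k)g(s)$, where $g$ maps positive integers to positive integers and is {\em at least linear}, meaning that $g(s)+g(t)\le g(s+t)$.
\end{description}
This is the model of Bj\"orklund, Kaski, and Kowalik~\cite{BKK}. Like them, we assume in the randomized case that a candidate set can be tested for membership in $\F$ without error, at no greater cost than an oracle call on that set. Logarithms are to base $2$.

\heading{Results on Extraction}
We prove both theorems of~\cite{BKK}. In neither of them is the algorithm given $k$.

\begin{theorem}[Deterministic Extraction~\cite{BKK}]
\label{thm:det}
With a deterministic inclusion oracle, a witness can be found using at most $2k\bigl(\log\frac nk+2\bigr)$ queries and $O(k\cdot T(2n,k))$ time.
\end{theorem}

\begin{theorem}[Las Vegas Extraction~\cite{BKK}]
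\label{thm:rand}
With a randomized inclusion oracle, a witness can be found by a Las Vegas algorithm that in expectation uses $O(k\log n)$ queries and
\[
O\bigl(k\cdot T(2n,k)+(k\log k)\cdot T(2k,k)\bigr)
\]
time.
\end{theorem}

\heading{What Is Simpler}
The deterministic analysis in~\cite{BKK} decomposes an execution tree into paths and applies Jensen's inequality. The randomized algorithm adds a repair stage, and its analysis has three regimes. These are handled by a branching process, by the negative binomial distribution, and by the expected maximum of geometric variables. A further charging argument goes through the regimes again to bound the time.

Here all rounds are treated alike. The main idea is to count the {\em redundant} elements, those that could be deleted on their own. One geometrically decreasing bound on their expected number holds both while large sets are being discarded and while the last errors are being corrected (Lemma~\ref{lem:decay}). It controls the number of rounds and the size of the queries. A second recurrence shows that the queries caused by errors cost only a constant factor (Lemma~\ref{lem:price}). It holds for any nondecreasing price of a query, so it serves for both the query bound and the time bound. We use no probability beyond conditioning, linearity of expectation, and Markov's inequality, and no result from the literature.

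\heading{Related and Previous Work}
Deleting blocks of successively halved size is an old idea. The algorithm of~\cite{BKK} adapts the bisecting algorithm of Du and Hwang~\cite{DH} from group testing. The loop below is closer still to the complement step of delta debugging~\cite{ZH} and to Ruderman's test-case reducer Lithium~\cite{Lithium}, and we claim no novelty for the loop or for its $O(k\log n)$ query count in the absence of errors. Junker's QuickXplain~\cite{Junker} is a recursive relative. Hassidim, Keller, Lewenstein, and Roditty~\cite{HKLR} find a $k$-path by deleting random sets, whose size depends on~$k$.

The observation that an error produces on average fewer than one new error comes from~\cite{BKK}, and it underlies Lemma~\ref{lem:price}. Price and Scarlett~\cite{PS} use the same principle in a level-by-level splitting scheme for non-adaptive group testing, where $k$ is known and there is a single hidden set. Our contribution is the analysis in Section~\ref{sec:rand}. We know of no earlier proof of Theorem~\ref{thm:rand} other than the original one.

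\section{Extraction in Rounds with a Deterministic Oracle}
\label{sec:det}

This section presents the algorithm and proves Theorem~\ref{thm:det}. Put
\[
L=\lceil\log n\rceil\qquad\text{and}\qquad a=\lceil\log k\rceil ,
\]
so that $a\le L$ and $k\le 2^a<2k$. Algorithm~\ref{alg:rounds} is used with both oracles. Its {\em stopping condition} is $i>L$ for a deterministic oracle, and $S\in\F$ for a randomized one.

\begin{algorithm}[ht]
\caption{\textsc{ExtractInRounds}$(U)$}
\label{alg:rounds}
$S\leftarrow U$\;
\For{$i=0,1,2,\ldots$}{
  \lIf{the stopping condition holds}{\Return{$S$}}
  Partition $S$ into nonempty {\em blocks} by residue modulo $2^i$\;
  \ForEach{block $A$}{
    \lIf{\textsc{Includes}$(S\setminus A)$}{$S\leftarrow S\setminus A$}
  }
}
\end{algorithm}

We call the pass over the blocks modulo $2^i$ {\em round $i$}. It starts with a set $S_i$ and ends with $S_{i+1}$, the union of the blocks that were answered NO. Let $q_i$ be the number of queries in round~$i$, and let $e_i$ be the number of false negatives among them.

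Some facts are immediate for either oracle. The set $S$ always contains a witness, because a YES is never wrong. We have $q_i\le 2^i$. A block $A$ of round $i$ has at most $\lceil n/2^i\rceil$ elements, and hence
\begin{equation}
\label{eq:block}
|A|\le 2n/2^i\quad\text{if } i\le L,\qquad\qquad |A|=1\quad\text{if } i\ge L .
\end{equation}
The next lemma also holds for either oracle.

\begin{lemma}
\label{lem:round}
A block that gets a correct NO in round $i$ meets every witness contained in $S_{i+1}$. Consequently there are at most $k$ such blocks, and $q_{i+1}\le 2(k+e_i)$.
\end{lemma}

\begin{proof}
A witness $W\subseteq S_{i+1}$ lies in $S$ throughout round $i$, so the right answer for a block disjoint from $W$ is YES. The blocks are disjoint, so at most $k$ of them meet $W$. Thus at most $k+e_i$ blocks survive, and each splits into at most two blocks of the next round.
\end{proof}

From now on we write $T(s)$ for $T(s,k)$. Because $g$ is at least linear, $T$ is nondecreasing and $mT(s)\le T(ms)$ for every positive integer $m$. Taking $m=\lfloor 2n/s\rfloor\ge n/s$ gives
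\begin{equation}
\label{eq:scale}
T(s)\le\frac sn\,T(2n)\qquad\text{for }1\le s\le 2n .
\end{equation}
In the proofs we count the time spent in the oracle. Section~\ref{sec:impl} checks that this dominates all other work.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The output $S_{L+1}$ contains a witness $W$. The blocks that survive round $L$ are singletons, and they all meet $W$ by Lemma~\ref{lem:round}. Hence the output is $W$.

We use $q_i\le 2^i$ for $i\le a$, and $q_i\le 2k$ for $i>a$. Write $a=\log k+\theta$ with $0\le\theta<1$. Since $2^\theta\le 1+\theta$, the number of queries is at most
\[
2^{a+1}+2k(L-a)=2k\bigl(2^\theta-\theta+L-\log k\bigr)\le 2k\Bigl(\log\frac nk+2\Bigr).
\]

Rounds $0,\ldots,a$ make fewer than $4k$ queries in all. For $a<i\le L$, the set $S_i$ consists of at most $k$ blocks of round $i-1$, so $|S_i|\le 4kn/2^i$ by~\eqref{eq:block}. By~\eqref{eq:scale}, the time is at most
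\[
4k\,T(n)+\sum_{i>a}2k\cdot\frac{4k}{2^i}\,T(2n)\le 12k\,T(2n). \qedhere
\]
\end{proof}

\section{Extraction in Rounds with a Randomized Oracle}
\label{sec:rand}

We turn to Theorem~\ref{thm:rand}. The stopping condition is now $S\in\F$, so any output is a witness and only the cost needs attention.

Call $x\in S$ {\em redundant in $S$} if $S\setminus\{x\}$ contains a witness. If round $i$ is executed, let $r_i$ be the number of redundant elements of $S_i$. Otherwise put $r_i=q_i=e_i=0$. In an executed round $S_i$ properly contains a witness, and all its elements outside that witness are redundant. Therefore
\begin{equation}
\label{eq:red}
r_i\ge 1\quad\text{and}\quad |S_i|\le k+r_i\qquad\text{whenever round $i$ is executed.}
\end{equation}
The history before round $i$ determines whether the round is executed and what its blocks are. Given this history, each block gets a false negative with probability at most $\frac14$.

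\begin{lemma}
\label{lem:decay}
For every $i\ge0$ we have $\E[r_i]\le 8kn/2^i$.
\end{lemma}

\begin{proof}
An element $x$ that is redundant in $S_{i+1}$ was redundant throughout round $i$, and its block $A$ was answered NO. If this answer was correct, then $A\ne\{x\}$, so $|A|\le 2n/2^i$ by~\eqref{eq:block}. By Lemma~\ref{lem:round}, this case accounts for at most $2kn/2^i$ elements. Otherwise $x$ is one of the $r_i$ redundant elements of $S_i$, and its block got a false negative. Hence
\[
\E[r_{i+1}]\le\frac{2kn}{2^i}+\frac14\,\E[r_i].
\]
The claim follows by induction, starting from $r_0\le n$.
\end{proof}

Next we assign prices to queries. Let $w$ be a nonnegative nondecreasing function on $\{1,\ldots,n\}$. Each query of round $i$ is charged $w_i=w(|S_i|)$, and we put $w_i=0$ if the round is not executed.

\begin{lemma}
\label{lem:price}
The expected total charge is at most $6k\,w(n)+4k\sum_{i\ge a}\E[w_i]$.
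\end{lemma}

\begin{proof}
The expected charge of round $i$ is $C_i=\E[q_iw_i]\le 2^iw(n)$. Both $q_i$ and $w_i$ are determined before the round begins, so $\E[e_iw_i]\le\frac14C_i$. Since $w_{i+1}\le w_i$, Lemma~\ref{lem:round} gives
\[
C_{i+1}\le\E[2(k+e_i)w_i]\le 2k\,\E[w_i]+\tfrac12C_i .
\]
Summing over $a\le i<m$ and rearranging, we get $\sum_{i=a}^{m}C_i\le 2C_a+4k\sum_{i\ge a}\E[w_i]$ for every $m\ge a$. It remains to note that $\sum_{i<a}C_i+2C_a\le 3\cdot2^aw(n)\le 6k\,w(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $R$ be the number of executed rounds. By~\eqref{eq:red}, Markov's inequality, and Lemma~\ref{lem:decay},
\[
\E[R]=\sum_{i\ge0}\Pr[r_i\ge1]\le\sum_{i\ge0}\min\Bigl\{1,\frac{8kn}{2^i}\Bigr\}\le\lceil\log(8kn)\rceil+2\le\log(kn)+6 .
\]
In particular, the algorithm stops with probability one. Lemma~\ref{lem:price} with $w=1$ bounds the expected number of queries by $6k+4k\,\E[R]=O(k\log n)$.

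For the time, take $w=T$. In an executed round, \eqref{eq:red} and~\eqref{eq:scale} give
\[
w_i\le T(k+r_i)\le T(2k)+T(2r_i)\le T(2k)+\frac{2r_i}{n}\,T(2n).
\]
By Lemma~\ref{lem:decay} we have $\sum_{i\ge a}\E[r_i]\le 16kn/2^a\le 16n$. So Lemma~\ref{lem:price} bounds the expected time by
\[
6k\,T(n)+4k\bigl(\E[R]\,T(2k)+32\,T(2n)\bigr).
\]
Finally, $\E[R]\le 2\log k+\log\frac nk+6\le 2\log k+7\frac nk$, and $\frac nk\,T(2k)\le 2\,T(2n)$ by~\eqref{eq:scale}. The expected time is therefore $O\bigl(k\,T(2n)+(k\log k)\,T(2k)\bigr)$.
\end{proof}

\section{Implementation of the Rounds}
\label{sec:impl}

We store $S$ as a list of blocks, with one machine word per element. For $i<L$, the blocks of round $i+1$ are obtained by splitting each surviving block according to the binary digit of weight $2^i$. From round $L$ on the blocks are singletons and no splitting is needed. Thus preparing round $i$, or writing down one of its queries, takes time $O(|S_i|)$. This is $O(T(|S_i|))$, because $g(s)\ge s\,g(1)\ge s$.

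In the randomized case there is also one membership test at the start, which costs at most $T(n)$, and one after each round $i$, which costs at most $T(|S_i|)$. Every executed round then makes at least one query, and the proofs above charge $T(|S_i|)$ for each query of round $i$. So in both theorems the work outside the oracle changes the time bound by only a constant factor.

\end{document}
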